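\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Coefficients of linear forms of maximal complexity]{On the size of the coefficients of\\ linear forms of maximal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for $m$ integer linear forms in $n$ variables which require $m(n-1)$ additions and whose coefficients have $\min\{m,n\}^{O(mn)}$ binary digits. The best previous construction uses $(mn)^{\Theta(m^2n^2)}$ digits. We also show that every such set of forms has a coefficient that is at least exponential in $\min\{m,n\}$.
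\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
An $m\times n$ matrix $\Delta=(\delta_{s,t})$ defines the set of linear forms
\[
\Delta\bx=\left(\delta_{s,1}x_1+\cdots+\delta_{s,n}x_n\right)_{s=1}^m .
\]
Its \emph{complexity} $\cC(\Delta)$ is the least number of additions needed to evaluate these forms when multiplications by constants are free. Treating the forms one at a time gives $\cC(\Delta)\le m(n-1)$. Equality holds if the entries are algebraically independent, see~\cite[Section~5.2]{BCS}. We are concerned with integer matrices for which equality holds, and with the size of their entries. Throughout the paper,
\[
m,n\ge2,\qquad N=mn,\qquad \mu=\min\{m,n\},\qquad b=\mu+1,
\]
and $H(\Delta)$ is the largest absolute value of an entry of $\Delta$.

The first explicit integer matrices $\Omega$ with $\cC(\Omega)=m(n-1)$ are due to Kaminski and Shparlinski~\cite{KS}, and have entries triple exponential in $N$. Kaminski, Shparlinski and Waldschmidt~\cite[Theorem~1.1]{KSW} reached $H(\Omega)=N^{N^{2N^2-N+1}}$. Both this example and its slightly smaller variant~\cite[Theorem~B.2]{KSW} satisfy
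\begin{equation}\label{eq:old}
\log\log H(\Omega)=(2+o(1))N^2\log N,
\end{equation}
and we know of no later improvement. The same authors prove, without a construction, that $H(\Omega)=N^{O(N)}$ is possible~\cite[Theorem~C.2]{KSW}, and ask for an explicit example of singly exponential size.

These constructions follow Strassen~\cite{Str}. A matrix of smaller complexity is a zero of an integer polynomial whose degree $D$ and height can be estimated, and one exhibits a point at which no such polynomial vanishes. Far below the maximal complexity there are equations of low degree: Kumar and Volk~\cite{KV} obtain $D=n^{O(1)}$ for square matrices having circuits with at most $n^2/200$ edges; see also Narayanan~\cite{Nar} for recent constructions of points and curves outside varieties of large codimension. When a single addition is saved, however, the known bounds on $D$ are at least exponential in $N$. By the pigeonhole principle, an integer point that avoids all nonzero polynomials of such a degree $D$ with coefficients $0,\pm1$ needs $\gg D^{N-1}/N!$ digits. So the factor $N^2$ in~\eqref{eq:old} cannot be removed by using only an exponential degree bound and a height bound.

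\subsection{New construction}
We replace $N^2$ by $N$ by using a third invariant, the number of edge directions of the Newton polytope. Let $\langle a\rangle_p$ denote the least nonnegative residue of $a$ modulo $p$, and let $\ord_q$ denote the $q$-adic order.

\begin{theorem}\label{thm:main}
Let $p>b^{56N}$ be a prime and let $q_1,\ldots,q_{p-1}$ be distinct primes. Let $\Omega$ be an $m\times n$ matrix whose entries, listed in any order, are
\begin{equation}\label{eq:entries}
a_\ell=c_\ell\prod_{j=1}^{p-1}q_j^{\,p\langle j^\ell\rangle_p},\qquad \ell=1,\ldots,N,
\end{equation}
where $c_1,\ldots,c_N$ are any integers coprime to $q_1\cdots q_{p-1}$. Then $\cC(\Omega)=m(n-1)$.
\end{theorem}

For a concrete example, take the least possible $p$, the first $p-1$ primes $q_j$, and $c_\ell=1$. Bertrand's postulate gives $p<2b^{56N}$ and $q_j\le 2^j$, so that $\log_2a_\ell\le p^4\le b^{225N}$. Hence~\eqref{eq:old} is replaced by
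\[
\log\log H(\Omega)=O\bigl(N\log\min\{m,n\}\bigr).
\]
For square matrices the number of digits drops from $n^{\Theta(n^4)}$ to $n^{O(n^2)}$. For a fixed number of forms it drops from $n^{\Theta(n^2)}$ to $2^{O(n)}$. The theorem holds for algorithms with arbitrary complex constants. We have not tried to optimize the numerical exponents.

Two further results concern entries of singly exponential size. Theorem~\ref{thm:seed} gives matrices with entries $N^{O(N)}$ which are computed in polynomial time from three integers of $O(N\log N)$ digits, and which have maximal complexity for almost all admitted choices of these integers. In the opposite direction, Theorem~\ref{thm:lower} shows that for $m\le n$ \emph{every} integer matrix of complexity $m(n-1)$ satisfies
\[
H(\Omega)\ge \frac1m\max\left\{2,\sqrt{n/m}\right\}^{m/8-1}.
\]
In particular, large square matrices with polynomially bounded integer entries never have maximal complexity.

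Section~\ref{sec:background} describes the models of computation that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:remark} says what remains open. Appendix~\ref{app:betti} contains the proof of a topological estimate, and Appendices~\ref{app:seed} and~\ref{app:lower} contain the two further results. The main new tool, Lemma~\ref{lem:edges}, concerns general polynomial maps and may have other uses.

\section{Background from complexity theory}\label{sec:background}

\subsection{Linear algorithms and their graphs}\label{sec:linear}
Fix a field $\F$ with $\Q\subseteq\F\subseteq\C$; all our results hold for each such field. A \emph{linear algorithm} of length $C$ is a sequence of operations
\[
u_i\leftarrow\alpha_iu_i'+\beta_iu_i'',\qquad i=1,\ldots,C,
\]
with $\alpha_i,\beta_i\in\F^*$ and $u_i',u_i''\in\{x_1,\ldots,x_n,u_1,\ldots,u_{i-1}\}$. It computes $\Delta\bx$ if, for each $s$, the $s$th form equals $\gamma_so_s$, where $\gamma_s\in\F$ and $o_s$ is one of the $x_t$ or $u_i$. The least length of such an algorithm is $\cC(\Delta)$.

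By rescaling $u_1,u_2,\ldots$ in turn, we may assume that all $\alpha_i=1$. As in~\cite{KS,KSW}, such an algorithm is called \emph{normalized}. Its graph has the vertices $x_t$ and $u_i$ and, for each $i$, an edge $u_i'\to u_i$ labelled $1$ and an edge $u_i''\to u_i$ labelled $\beta_i$. By induction on $i$,
\begin{equation}\label{eq:paths}
\delta_{s,t}=\gamma_s\sum_{\pi:\,x_t\to o_s}\operatorname{wt}(\pi),
\end{equation}
where $\pi$ runs over directed paths and $\operatorname{wt}(\pi)$ is the product of the labels on $\pi$. The \emph{shape} of the algorithm is the list of all $u_i'$, $u_i''$ and $o_s$, without the constants.

\subsection{Vector programs}
To measure how~\eqref{eq:paths} depends on the constants, we use straight-line programs that operate on vectors of length $\mu$.

\begin{definition}
A \emph{vector program} in variables $z_1,\ldots,z_r$ is a sequence of steps of two kinds:
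\begin{itemize}
\item a \emph{scaling}, with the $\mu$ results $L_0L_1,\ldots,L_0L_\mu$;
\item an \emph{inner product}, with the single result $L_1L_1'+\cdots+L_\mu L_\mu'$.
\end{itemize}
Here $L_i$ and $L_i'$ are affine functions, with complex coefficients, of the variables and the results of earlier steps. The program \emph{computes} every affine function of its variables and results. The \emph{cost} of a tuple of polynomials is the least number of steps of a program computing all of them.
\end{definition}

An ordinary multiplication takes one step, and an affine substitution does not increase the cost. The next lemma is a form of the usual degree bound, compare~\cite{HS} and~\cite[Chapter~8]{BCS}.

\begin{lemma}\label{lem:degree}
Let $P=(P_1,\ldots,P_k)$ have cost at most $c$. Then the Zariski closure of the image of $P$ has degree at most $b^c$, and the system $P=0$ has at most $b^c$ isolated complex solutions.
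\end{lemma}

\begin{proof}
Define the degree of an affine algebraic set as the sum of the degrees of its irreducible components. It is submultiplicative under intersections, and it does not increase on taking preimages or closures of images under affine maps~\cite{Hei}.

Consider the affine space with one coordinate for each variable and each result of the program. An inner product step defines in it an affine preimage of a quadric. A scaling step defines an affine preimage of the variety
\[
\operatorname{rank}\begin{pmatrix}1&l_1&\cdots&l_\mu\\ l_0&g_1&\cdots&g_\mu\end{pmatrix}=1 .
\]
This is an affine chart of the Segre variety $\mathbb P^1\times\mathbb P^\mu$, whose degree is $\mu+1=b$. The intersection $W$ of all these sets is the graph of the map sending the variables to the results, and $\deg W\le b^c$. The image of $P$ is an affine image of $W$, and the zero set of $P$ is isomorphic to the intersection of $W$ with an affine subspace.
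\end{proof}

The argument of Baur and Strassen~\cite{BS} also applies to this model.

\begin{lemma}\label{lem:gradient}
A vector program with $c$ steps computing a polynomial $P$ can be extended by at most $2c$ steps so that it also computes the gradient $\nabla P$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being clear. Let $g(z)$ be the tuple of results of the first step. Then $P(z)=Q(z,g(z))$, where $Q(z,g)$ is computed by the other $c-1$ steps. By the induction hypothesis, $2(c-1)$ more steps give $\nabla_zQ$ and $\lambda=\nabla_gQ$ at $(z,g(z))$. By the chain rule, $\nabla P-\nabla_zQ$ equals
\[
\Bigl(\sum_i\lambda_iL_i\Bigr)\nabla L_0+\sum_i(L_0\lambda_i)\nabla L_i
\qquad\text{or}\qquad
\sum_i(\lambda L_i')\nabla L_i+\sum_i(\lambda L_i)\nabla L_i',
\]
according as the first step is a scaling or an inner product. The vectors $\nabla L_i$ and $\nabla L_i'$ are constant, so two more steps suffice in either case.
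\end{proof}

These two lemmas give a version of Milnor's bound~\cite{Mil64} which does not depend on the number of variables.

\begin{lemma}\label{lem:betti}
Let $Y\subseteq\C^r$ be the zero set of a tuple $(E_1,\ldots,E_k)$ of cost at most $c$. Assume that $dE_1,\ldots,dE_k$ are linearly independent at every point of $Y$. Then the sum of the Betti numbers of $Y$ is at most $b^{6(c+k)}$.
\end{lemma}

The proof is in Appendix~\ref{app:betti}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Outline}
The argument has three parts.
\begin{itemize}
\item A matrix of complexity less than $m(n-1)$ lies on a hypersurface $F=0$ with a parametrization of cost at most $N$, and the degree and coefficients of $F$ can be bounded (Lemmas~\ref{lem:height} and~\ref{lem:family}).
\item The edges of the Newton polytope of $F$ have only $b^{O(N)}$ directions (Lemma~\ref{lem:edges}). The degree bound alone would allow $b^{\Theta(N^2)}$.
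\item Hence, for some $j$, one term of $F(a_1,\ldots,a_N)$ has smaller $q_j$-adic order than all the others (Lemma~\ref{lem:nonzero}).
\end{itemize}

\subsection{Annihilating polynomials}

\begin{definition}
A polynomial map $f=(f_1,\ldots,f_N):\C^r\to\C^N$ is \emph{admissible} if its cost is at most $N$ and the Zariski closure of its image has dimension $N-1$.
\end{definition}

For such a map, the polynomials $Q\in\C[Z_1,\ldots,Z_N]$ with $Q(f_1,\ldots,f_N)=0$ are the multiples of one irreducible polynomial $F$, the \emph{minimal annihilating polynomial} of $f$. If $f$ has integer coefficients, then $Q(f)=0$ is a linear system over $\Q$ in the coefficients of $Q$, and we scale $F$ to have coprime integer coefficients. We write $\|P\|$ for the sum of the absolute values of the coefficients of a polynomial $P$.

\begin{lemma}\label{lem:height}
Let $f$ be an admissible map with integer coefficients and with $\|f_\ell\|\le2^N$ for all $\ell$. Then its minimal annihilating polynomial satisfies
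\[
\deg F\le b^N\qquad\text{and}\qquad\log_2\|F\|\le b^{3N}.
\]
\end{lemma}

\begin{proof}
The bound on $D=\deg F$ follows from Lemma~\ref{lem:degree}. Put $d=2ND$. For $\deg Q\le d$, the identity $Q(f)=0$ is a homogeneous linear system in $I=\binom{d+N}{N}\le2^{d+N}$ unknowns, with integer coefficients of absolute value at most $2^{Nd}$. Its solutions are the multiples of $F$, which form a space of dimension
\[
\binom{d-D+N}{N}=I\prod_{i=1}^N\Bigl(1-\frac{D}{d+i}\Bigr)\ge I\Bigl(1-\frac1{2N}\Bigr)^N\ge\frac I2 .
\]
So the system has rank $J\le I/2$. Siegel's lemma~\cite[Lemma~2.9.1]{BG}, applied to $J$ independent equations, gives a nonzero integer solution $Q$ whose coefficients are at most $(I2^{Nd})^{J/(I-J)}\le I2^{Nd}$ in absolute value. By Gauss's lemma, $Q/F$ has integer coefficients.

The Mahler measure $M$ is multiplicative, is at least $1$ on nonzero integer polynomials, and satisfies $M(P)\le\|P\|\le2^{N\deg P}M(P)$ in $N$ variables~\cite{Mah}. Thus
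\[
\|F\|\le2^{ND}\|Q\|\le2^{ND}I^22^{Nd}.
\]
Since $N\ge4$ and $b\ge3$, we get $\log_2\|F\|\le(2N^2+7N)D\le4N^2b^N\le b^{3N}$.
\end{proof}

\subsection{Complexity of linear forms and hypersurfaces}
From now on we identify $m\times n$ matrices with points of $\C^N$, using the chosen order of the entries.

\begin{lemma}\label{lem:family}
There is a set $\cF$ of at most $N^{3N}$ polynomials, each the minimal annihilating polynomial of a map as in Lemma~\ref{lem:height}, such that every matrix $\Delta$ with $\cC(\Delta)<m(n-1)$ is a zero of some $F\in\cF$.
\end{lemma}

\begin{proof}
After adding unused operations, $\Delta\bx$ is computed by a normalized algorithm of length exactly $C=m(n-1)-1$. The number of shapes of this length is at most
\[
(n+C)^{2C+m}\le(2N)^{2N}\le N^{3N}.
\]
Fix a shape, and regard~\eqref{eq:paths} as a polynomial map $g$ in the $C+m=N-1$ variables $\beta_i$ and $\gamma_s$. There are at most $2^C$ paths between two vertices, so $\|g_\ell\|\le2^C$.

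We claim that $g$ has cost at most $N$. If $n=\mu$, we run the algorithm on the coefficient vectors of the forms, which uses one scaling for each $\beta_i$ and each $\gamma_s$. If $m=\mu$, we attach to every vertex $u$ the vector
\[
\rho(u)=\Bigl(\gamma_s\sum_{\pi:\,u\to o_s}\operatorname{wt}(\pi)\Bigr)_{s=1}^m
=\sum_{s:\,o_s=u}\gamma_se_s+\sum_{i:\,u_i'=u}\rho(u_i)+\sum_{i:\,u_i''=u}\beta_i\rho(u_i),
\]
where the $e_s$ are the unit vectors. Going through the vertices in reverse order, we compute all these vectors with the $C$ scalings $\beta_i\rho(u_i)$. The columns of the matrix are the vectors $\rho(x_t)$, and the claim follows.

The closure of the image of $g$ has dimension at most $N-1$. Add new independent variables to $g_1,g_2,\ldots$ in turn. Each such change keeps the old image inside the new one and raises the dimension by at most $1$, and after $N$ changes the dimension is $N$. At some stage we therefore have a map $f$ for which the dimension is exactly $N-1$. Its cost is at most $N$, and $\|f_\ell\|\le2^C+1\le2^N$. Its minimal annihilating polynomial vanishes on the image of $g$. We let $\cF$ consist of these polynomials, one for each shape.
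\end{proof}

\subsection{Edges of Newton polytopes}
The \emph{Newton polytope} $\cN(F)\subset\R^N$ is the convex hull of the exponent vectors of the monomials of $F$. An \emph{edge direction} is a line through the origin parallel to a one-dimensional face of $\cN(F)$.

We first attach to each edge a point at which the parametrization is monomial up to units. This correspondence is familiar from tropical implicitization and geometric tropicalization, see~\cite{STY,HKT}; we prove the form that we need.

Let $f$ be an admissible map in exactly $N-1$ variables $y=(y_1,\ldots,y_{N-1})$, with no $f_\ell$ identically zero, and let $F$ be its minimal annihilating polynomial. Put
\[
U=\{y\in\C^{N-1}:~f_1(y)\cdots f_N(y)\ne0\}.
\]
By Hironaka's theorem~\cite{Hir}, $U$ is a dense open subset of a smooth projective variety $X$ such that $X\setminus U$ is a simple normal crossings divisor.

\begin{lemma}\label{lem:corner}
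Let $v\in\Z^N$ span an edge direction of $\cN(F)$. Then there are a point $P\in X$ and local coordinates $z_1,\ldots,z_{N-1}$ centred at $P$ such that, near $P$, the set $X\setminus U$ is contained in $\{z_1\cdots z_{N-1}=0\}$ and
\begin{equation}\label{eq:monomial}
f_\ell=\varepsilon_\ell\prod_{i=1}^{N-1}z_i^{A_{i,\ell}},\qquad\ell=1,\ldots,N.
\end{equation}
Here the $\varepsilon_\ell$ are regular and nonzero at $P$, and $A=(A_{i,\ell})$ is an integer matrix with kernel $\C v$.
\end{lemma}

\begin{proof}
Renumber the coordinates so that $v_N\ne0$, and fix an edge parallel to $v$. The vectors $w\in\R^N$ for which $\alpha\mapsto w\cdot\alpha$ attains its minimum over $\cN(F)$ exactly on this edge form a nonempty open subset of the hyperplane $v^\perp$. Choose such a $w$ with $w_1,\ldots,w_{N-1}$ linearly independent over $\Q$. Then every rational vector orthogonal to $w$ is a multiple of $v$.

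We construct a valuation $\nu:\C(y)^*\to\R$, trivial on $\C^*$, with $\nu(f_\ell)=w_\ell$ for all $\ell$. Let $K=\C((T^{\R}))$ be the algebraically closed field of Hahn series, with its valuation $\ord_T$, and write
\[
F(T^{w_1},\ldots,T^{w_{N-1}},Z)=\sum_k\varphi_kZ^k .
\]
By the choice of $w$, no cancellation occurs within any $\varphi_k$. The endpoints of the edge have different last coordinates, so the minimum of $\ord_T\varphi_k+kw_N$ is attained for at least two values of $k$. The Newton polygon then gives a root $\zeta\in K^*$ with $\ord_T\zeta=w_N$. Since $T^{w_1},\ldots,T^{w_{N-1}}$ are algebraically independent over $\C$, the point $(T^{w_1},\ldots,T^{w_{N-1}},\zeta)$ is a generic point of the irreducible hypersurface $F=0$. It defines a $\C$-embedding of $\C(f_1,\ldots,f_N)$ in $K$, which extends to the finite extension $\C(y)$. We take for $\nu$ the restriction of $\ord_T$.

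As $X$ is projective, $\nu$ has a centre on $X$. Let $P$ be a closed point of this centre. The local ring $\mathcal O_{X,P}$ lies in the valuation ring of $\nu$, so its units have valuation $0$. Choose a regular system of parameters $z_1,\ldots,z_{N-1}$ of $\mathcal O_{X,P}$ which includes local equations of all components of $X\setminus U$ through $P$. The $f_\ell$ have no zeros or poles on $U$, which gives~\eqref{eq:monomial}. Applying $\nu$, we find that $w_\ell=\sum_iA_{i,\ell}\,\nu(z_i)$. Hence every rational vector in the kernel of $A$ is orthogonal to $w$, and so is a multiple of $v$. The kernel is defined over $\Q$, and it is nonzero because $A$ has $N-1$ rows and $N$ columns.
\end{proof}

We can now prove the key estimate. Each point $P$ of Lemma~\ref{lem:corner} is surrounded by a small torus. The logarithmic Gauss map (see~\cite{Kap}) takes different values at points belonging to different directions, and we use this to show that the tori are independent in homology.

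\begin{lemma}\label{lem:edges}
If $F$ is the minimal annihilating polynomial of an admissible map, then $\cN(F)$ has at most $b^{54N}$ edge directions.
\end{lemma}

\begin{proof}
Let $f$ be the map. If some $f_\ell$ is identically zero, then $F$ is a constant multiple of $Z_\ell$ and there are no edges, so assume otherwise. Restrict $f$ to an affine subspace of dimension $N-1$ on which its differential has rank $N-1$ at some point. This keeps the closure of the image and does not increase the cost. We are then in the setting of Lemma~\ref{lem:corner}.

Let $R$ be the number of edge directions. Choose $h\in\R^N$ orthogonal to none of them, and represent them by the distinct vectors $v^{(1)},\ldots,v^{(R)}$ with $h\cdot v^{(k)}=1$. For $y\in U$ put
\[
B(y)=\begin{pmatrix}\left(\dfrac1{f_\ell}\dfrac{\partial f_\ell}{\partial y_i}\right)_{i\le N-1,\ \ell\le N}\\[3mm] h_1\quad\cdots\quad h_N\end{pmatrix},
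\qquad
\theta=\det B(y)\,dy_1\wedge\cdots\wedge dy_{N-1}.
\]
Let $e_N=(0,\ldots,0,1)^T$.

\smallskip
\emph{Step 1: residues.}
Fix $k$ and apply Lemma~\ref{lem:corner} to the direction of $v^{(k)}$. Define $\widetilde B(z)$ in the same way as $B(y)$, with $z_i\,\partial/\partial z_i$ in place of $\partial/\partial y_i$. By~\eqref{eq:monomial}, the entries of its first $N-1$ rows are
\[
A_{i,\ell}+\frac{z_i}{\varepsilon_\ell}\frac{\partial\varepsilon_\ell}{\partial z_i}.
\]
Thus $\widetilde B$ is holomorphic at $z=0$, and $\widetilde B(0)$ is the matrix $A$ with the row $h$ appended. Since $\ker A=\C v^{(k)}$ and $h\cdot v^{(k)}=1$, the matrix $\widetilde B(0)$ is invertible and $\widetilde B(0)^{-1}e_N=v^{(k)}$.

Take a small closed polydisc $|z_i|\le\epsilon$ on a neighbourhood of which $\widetilde B$ is holomorphic and invertible. The torus
\[
T_k=\{|z_1|=\cdots=|z_{N-1}|=\epsilon\}
\]
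lies in $U$. Near $T_k$ the chain rule gives $\widetilde B=\diag(J,1)B$, where $J=(z_i\,\partial y_j/\partial z_i)_{i,j}$ is invertible. Hence $B$ is invertible there, and
\[
B^{-1}e_N=\widetilde B^{-1}e_N,\qquad
\theta=\det\widetilde B(z)\,\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_{N-1}}{z_{N-1}} .
\]
By Cauchy's formula, every polynomial $Q$ in $N$ variables satisfies
\begin{equation}\label{eq:residue}
\int_{T_k}Q\bigl(B(y)^{-1}e_N\bigr)\,\theta=\kappa_k\,Q\bigl(v^{(k)}\bigr),
\end{equation}
where $\kappa_k=(2\pi\sqrt{-1})^{N-1}\det\widetilde B(0)\ne0$.

\smallskip
\emph{Step 2: independent cycles.}
Choose polynomials $Q_1,\ldots,Q_R$ such that $Q_j(v^{(k)})$ is $1$ for $j=k$ and $0$ otherwise. For $\sigma\in\C^N$ consider the matrix
\[
\Pi(\sigma)=\left(\int_{T_k}Q_j\bigl(B(y)^{-1}\sigma\bigr)\,\theta\right)_{j,k=1}^R .
\]
It is continuous in $\sigma$, and $\Pi(e_N)$ is invertible by~\eqref{eq:residue}. By Sard's theorem we can fix $\sigma$ such that $\Pi(\sigma)$ is invertible and $\sigma$ is a regular value of the map
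\[
U\times\C^N\to\C^N,\qquad(y,\xi)\mapsto B(y)\xi .
\]
The fibre $Y=\{(y,\xi):B(y)\xi=\sigma\}$ is a complex manifold of dimension $N-1$. It contains the $(N-1)$-cycles
\[
\{(y,B(y)^{-1}\sigma):~y\in T_k\},\qquad k=1,\ldots,R.
\]
The forms $Q_j(\xi)\,\theta$ are holomorphic of top degree on $Y$, hence closed. Their periods over these cycles form the invertible matrix $\Pi(\sigma)$. Therefore
\begin{equation}\label{eq:homology}
R\le\dim H_{N-1}(Y,\C).
\end{equation}

\smallskip
\emph{Step 3: the Betti numbers of $Y$.}
Put $\tau_\ell=1/f_\ell(y)$ and $\eta_\ell=\xi_\ell/f_\ell(y)$. This identifies $Y$ with the set of $(y,\eta,\tau)\in\C^{3N-1}$ satisfying the $2N$ equations
\begin{align*}
\tau_\ell f_\ell(y)&=1, &&\ell=1,\ldots,N,\\
\frac{\partial}{\partial y_i}\sum_{\ell=1}^N\eta_\ell f_\ell(y)&=\sigma_i, &&i=1,\ldots,N-1,\\
\sum_{\ell=1}^Nh_\ell\eta_\ell f_\ell(y)&=\sigma_N .
\end{align*}
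The first $N$ equations have independent differentials and define a copy of $U\times\C^N$, on which the others read $B(y)\xi=\sigma$. As $\sigma$ is a regular value, all $2N$ differentials are independent along $Y$.

A program with at most $2N$ steps computes $f$ and all products $\eta_\ell f_\ell$. By Lemma~\ref{lem:gradient}, another $4N$ steps give the gradient of their sum, and $N$ more give the products $\tau_\ell f_\ell$. So the system has cost at most $7N$. Now~\eqref{eq:homology} and Lemma~\ref{lem:betti} give $R\le b^{6(7N+2N)}=b^{54N}$.
\end{proof}

\subsection{Nonzeros of annihilating polynomials}
The weights $\langle j^\ell\rangle_p$ were used by Klivans and Spielman~\cite{KlS} to separate the monomials of a sparse polynomial. Here they only have to be nonconstant on the edges of a polytope, as in the isolation argument of Fenner, Gurjar and Thierauf~\cite{FGT}.

\begin{lemma}\label{lem:nonzero}
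Let $F\in\cF$ and let $p>b^{56N}$ be a prime. All but fewer than $b^{55N}$ integers $j\in\{1,\ldots,p-1\}$ have the following property: if $q$ is a prime and $a_1,\ldots,a_N$ are nonzero integers with
\[
\ord_qa_\ell=p\langle j^\ell\rangle_p,\qquad\ell=1,\ldots,N,
\]
then $F(a_1,\ldots,a_N)\ne0$.
\end{lemma}

\begin{proof}
Put $w(j)=(\langle j^\ell\rangle_p)_{\ell=1}^N$. Represent each edge direction of $\cN(F)$ by a difference $v$ of two vertices. By Lemma~\ref{lem:height} we have $|v_\ell|\le b^N<p$, so $v$ is nonzero modulo $p$. If $v\cdot w(j)=0$, then
\[
v_1+v_2j+\cdots+v_Nj^{N-1}\equiv0\pmod p,
\]
which holds for at most $N-1$ values of $j$. By Lemma~\ref{lem:edges}, after discarding at most $(N-1)b^{54N}<b^{55N}$ values of $j$, the vector $w=w(j)$ is orthogonal to no edge.

The face of $\cN(F)$ on which $\alpha\mapsto w\cdot\alpha$ is minimal then contains no edge, so it is a vertex $\alpha_0$. By Lemma~\ref{lem:height}, the coefficient of $F$ at $\alpha_0$ has $q$-adic order at most $b^{3N}<p$. Hence the corresponding term of $F(a_1,\ldots,a_N)$ has order less than $p(w\cdot\alpha_0+1)$. Every other term has order at least $p(w\cdot\alpha_0+1)$, so the sum is not zero.
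\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:main}}
Suppose that $\cC(\Omega)<m(n-1)$. By Lemma~\ref{lem:family}, $F(a_1,\ldots,a_N)=0$ for some $F\in\cF$. Since $p-1>b^{55N}$, some $j$ has the property of Lemma~\ref{lem:nonzero} for this $F$. By~\eqref{eq:entries}, we have $\ord_{q_j}a_\ell=p\langle j^\ell\rangle_p$ for all $\ell$. Thus $F(a_1,\ldots,a_N)\ne0$, a contradiction. \qed

\section{Concluding remarks}\label{sec:remark}

The entries in Theorem~\ref{thm:main} are still double exponential, and Theorem~\ref{thm:seed} has exceptional parameters. So we do not settle the question of~\cite{KSW} about an explicit example of singly exponential size.

An example computable in polynomial time would solve Valiant's rigidity problem~\cite{Val} over $\Q$ with optimal parameters. Indeed, suppose that changing $k$ entries of $\Omega$ gives a matrix of rank $r\ge1$. Computing $r$ basis rows, then the other rows, and then the corrections, we find
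\[
\cC(\Omega)\le r(n-1)+(m-r)(r-1)+k .
\]
Hence $\cC(\Omega)=m(n-1)$ forces $k\ge(m-r)(n-r)$. See~\cite[Section~5]{Volk} for the rigidity problem over $\Q$, and~\cite{Tom} for recent work on lower bounds of order $n\sqrt{\log n}$ for the complexity of explicit $n\times n$ matrices.

The least possible value of $H(\Omega)$, explicit or not, is also unknown. For $n\ge m$ and large $m$, Theorem~\ref{thm:lower} and~\cite[Theorem~C.2]{KSW} place its logarithm between constant multiples of $m\log(2n/m)$ and $mn\log n$.

\appendix

\section{Proof of Lemma~\ref{lem:betti}}\label{app:betti}

The set $Y$ is a closed submanifold of $\C^r=\R^{2r}$. For almost every $a\in\C^r$, the function $\sum_i|z_i-a_i|^2$ has only nondegenerate critical points on $Y$, and $Y$ has the homotopy type of a CW complex with one cell for each critical point~\cite[Theorems~3.5 and~6.6]{Mil63}. It suffices to count these points.

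Put $\Lambda(z,\lambda)=\sum_{i=1}^k\lambda_iE_i(z)$, and let $\overline\Lambda$ be the polynomial with conjugate coefficients. Consider
\[
\Psi(z,\lambda,z',\lambda')=\sum_{i=1}^r(z_i-a_i)(z_i'-\overline a_i)-\Lambda(z,\lambda)-\overline\Lambda(z',\lambda').
\]
On the real subspace $z'=\overline z$, $\lambda'=\overline\lambda$, this is the Lagrange function of the squared distance under the constraints $\operatorname{Re}E_i=\operatorname{Im}E_i=0$. These constraints have independent differentials. Hence each nondegenerate critical point on $Y$, together with its multipliers, is a critical point of the Lagrange function with nonsingular (bordered) Hessian. The complexification of this real subspace is the whole of $\C^{2(r+k)}$. So each critical point on $Y$ gives a nonsingular, and therefore isolated, complex solution of $\nabla\Psi=0$.

The polynomials $\Lambda$ and $\overline\Lambda$ each have cost at most $c+k$, and the gradient of the first sum in $\Psi$ is affine. By Lemma~\ref{lem:gradient}, $\nabla\Psi$ has cost at most $6(c+k)$. By Lemma~\ref{lem:degree}, it has at most $b^{6(c+k)}$ isolated zeros. \qed

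\section{Singly exponential entries from three parameters}\label{app:seed}

The existence proof in~\cite[Appendix~C]{KSW} locates a matrix of maximal complexity among $N^{\Theta(N^2)}$ candidates. Lemma~\ref{lem:nonzero} reduces their number to $N^{O(N)}$. We fix the order in which the entries are listed.

\begin{theorem}\label{thm:seed}
Let $p>N^{59N}$ be a prime. For all but at most $N^{58N}$ integers $j\in\{1,\ldots,p-1\}$, the $m\times n$ matrix with the entries
\[
\bigl\langle 2^{\,p\langle j^\ell\rangle_p}\bigr\rangle_q,\qquad\ell=1,\ldots,N,
\]
has complexity $m(n-1)$ for all but at most $p^3$ primes $q$.
\end{theorem}

\begin{proof}
Note that $b\le N$, and put $a_\ell=2^{p\langle j^\ell\rangle_p}$. Apply Lemma~\ref{lem:nonzero}, with the prime $2$, to each $F\in\cF$. For all but at most $N^{3N}b^{55N}\le N^{58N}$ values of $j$, the integer
\[
S=\prod_{F\in\cF}F(a_1,\ldots,a_N)
\]
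is nonzero. By Lemma~\ref{lem:height},
\[
\log_2|S|\le N^{3N}\left(b^{3N}+b^Np^2\right)\le p^3,
\]
so $S$ has at most $p^3$ prime divisors. For any other prime $q$, no $F\in\cF$ vanishes at $(\langle a_1\rangle_q,\ldots,\langle a_N\rangle_q)$, and Lemma~\ref{lem:family} applies.
\end{proof}

If $p<2N^{59N}$ and $q$ runs over the primes up to $p^4$, then the proportion of exceptional pairs $(j,q)$ is $O(N^{-N})$. The entries are then $N^{O(N)}$, and repeated squaring computes them from $p$, $j$ and $q$ in time polynomial in $N$.

\section{Exponential entries are necessary}\label{app:lower}

If the entries are small, then every column satisfies linear relations with very small coefficients. We use these relations to assemble a part of one form from partial sums of the others.

\begin{theorem}\label{thm:lower}
Let $2\le m\le n$, and let $\Delta$ be an integer $m\times n$ matrix with $\cC(\Delta)=m(n-1)$. Then
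\[
H(\Delta)\ge\frac1m\max\left\{2,\sqrt{n/m}\right\}^{m/8-1}.
\]
\end{theorem}

\begin{proof}
A zero entry saves an addition, so all entries are nonzero. Put
\[
k=\lceil m/8\rceil,\qquad r=2k-1\le m,\qquad L=\bigl\lfloor\sqrt{n/m}\bigr\rfloor\ge1 .
\]
Since $L+1\ge\max\{2,\sqrt{n/m}\}$, it suffices to show that $H=H(\Delta)\ge(L+1)^{k-1}/k$. Suppose not. Then
\begin{equation}\label{eq:pigeon}
kLH+1<(L+1)^k .
\end{equation}

Call a row $s\le r$ \emph{good} for the column $t$ if there is a relation
\[
\sum_{i=1}^r\lambda_i\delta_{i,t}=0,\qquad\lambda_i\in\Z,\quad|\lambda_i|\le L,\quad\lambda_s>0 .
\]
The combinations of $k$ given entries with coefficients in $\{0,\ldots,L\}$ take at most $kLH+1$ values. By~\eqref{eq:pigeon}, two of them coincide. Hence any $k$ of the first $r$ rows include one that is good for $t$, and so at least $r-k+1>r/2$ rows are good for $t$.

It follows that some row $s$ is good for more than $n/2$ columns. Choose a relation $\lambda^{(t)}$ for each of these columns. There are $c\in\{1,\ldots,L\}$ and a set $J$ of these columns such that $\lambda_s^{(t)}=c$ for all $t\in J$ and
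\[
|J|>\frac n{2L}\ge\frac{Lm}2>4L(k-1)=2L(r-1).
\]

For $i\le r$ with $i\ne s$, and for integers $e$ with $1\le|e|\le L$, put
\[
S_{i,e}=\sum_{t\in J:\ \lambda_i^{(t)}=e}\delta_{i,t}x_t .
\]
For a fixed $i$ these are disjoint partial sums of the $i$th form. So all forms except the $s$th can be computed with $n-1$ additions each, in such a way that every nonempty $S_{i,e}$ is obtained along the way. The chosen relations give
\[
\sum_{t=1}^n\delta_{s,t}x_t=\sum_{t\notin J}\delta_{s,t}x_t-\frac1c\sum_{\substack{i\le r\\ i\ne s}}\ \sum_{1\le|e|\le L}e\,S_{i,e}.
\]
The right-hand side is a rational combination of at most $n-|J|+2L(r-1)\le n-1$ forms that are already available. It takes at most $n-2$ additions, so $\cC(\Delta)<m(n-1)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} W. Baur and V. Strassen, The complexity of partial derivatives, \emph{Theoret. Comput. Sci.} \textbf{22} (1983), 317--330.

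\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge Univ. Press, 2006.

\bibitem{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi, \emph{Algebraic complexity theory}, Springer, 1997.

\bibitem{FGT} S. Fenner, R. Gurjar and T. Thierauf, Bipartite perfect matching is in quasi-NC, \emph{Proc. 48th ACM STOC}, 2016, 754--763.

\bibitem{HKT} P. Hacking, S. Keel and J. Tevelev, Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces, \emph{Invent. Math.} \textbf{178} (2009), 173--227.

\bibitem{Hei} J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, \emph{Theoret. Comput. Sci.} \textbf{24} (1983), 239--277.

\bibitem{HS} J. Heintz and M. Sieveking, Lower bounds for polynomials with algebraic coefficients, \emph{Theoret. Comput. Sci.} \textbf{11} (1980), 321--330.

\bibitem{Hir} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II, \emph{Ann. of Math.} \textbf{79} (1964), 109--326.

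\bibitem{KS} M. Kaminski and I. E. Shparlinski, Sets of linear forms which are hard to compute, \emph{Proc. MFCS 2021}, LIPIcs \textbf{202}, 66:1--66:22.

\bibitem{KSW} M. Kaminski, I. E. Shparlinski and M. Waldschmidt, On sets of linear forms of maximal complexity, \emph{Comput. Complexity} \textbf{32} (2023); arXiv:2110.04657.

\bibitem{Kap} M. M. Kapranov, A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map, \emph{Math. Ann.} \textbf{290} (1991), 277--285.

\bibitem{KlS} A. R. Klivans and D. Spielman, Randomness efficient identity testing of multivariate polynomials, \emph{Proc. 33rd ACM STOC}, 2001, 216--223.

\bibitem{KV} M. Kumar and B. L. Volk, A polynomial degree bound on equations for non-rigid matrices and small linear circuits, ECCC Report TR20-041, 2020.

\bibitem{Mah} K. Mahler, On some inequalities for polynomials in several variables, \emph{J. London Math. Soc.} \textbf{37} (1962), 341--344.

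\bibitem{Mil63} J. Milnor, \emph{Morse theory}, Princeton Univ. Press, 1963.

\bibitem{Mil64} J. Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} \textbf{15} (1964), 275--280.

\bibitem{Nar} A. K. Narayanan, Arithmetic circuit lower bounds from sumset expansion, preprint, 2026, arXiv:2607.15848.

\bibitem{Str} V. Strassen, Polynomials with rational coefficients which are hard to compute, \emph{SIAM J. Comput.} \textbf{3} (1974), 128--149.

\bibitem{STY} B. Sturmfels, J. Tevelev and J. Yu, The Newton polytope of the implicit equation, \emph{Mosc. Math. J.} \textbf{7} (2007), 327--346.

\bibitem{Tom} T. S. Tomar, Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth, preprint, 2026, arXiv:2612.00720.

\bibitem{Val} L. G. Valiant, Graph-theoretic arguments in low-level complexity, \emph{Proc. MFCS 1977}, Lecture Notes in Comput. Sci. \textbf{53}, 162--176.

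\bibitem{Volk} B. L. Volk, Improved algorithms for the remote point problem, preprint, 2026, arXiv:2609.25765.

\end{thebibliography}

\end{document}
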